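# Strongly acyclic heaps of pieces: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green proved that, in a regular class of heaps, Stembridge's criterion for full commutativity is equivalent to a linear condition called strong acyclicity. We prove this theorem by taking a single minimal counterexample, using only an explicit formula for the boundary map and one quadratic identity. The same formula gives short proofs of the converse, of the deletion lemma, and of the description of the structure constants of generalized Temperley–Lieb algebras. We also show that a companion statement, that acyclic heaps in a regular class are dismantlable, is false, and we give a corrected version.

*Mathematics Subject Classification.* 06A11.

## Introduction

Heaps of pieces, due to Viennot [11], are labelled posets that encode words in partially commuting letters. Green [5] attached to each heap $E$ a linear map $\partial_E$, modelled on the boundary map of a graph. The heap is *acyclic* if this map is injective, and *strongly acyclic* if, in addition, every heap obtained by deleting one vertex is acyclic.

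The central theorem of [5], its Theorem 2.4.2, compares these linear conditions with two combinatorial ones. Property P1 comes from Fan's cancellability [3], and property P2 from Stembridge's full commutativity [10]. A class of heaps is *regular* if P2 implies P1 in it. The theorem says that in a regular class the heaps with property P2 are exactly the strongly acyclic ones. It also says that attaching a new extremal vertex to such a heap can create a kernel only by repeating an extremal label. This explains and extends a property of generalized Temperley–Lieb algebras that Graham [4] had proved combinatorially in types $ADE$.

The proof in [5] is a simultaneous induction on the two assertions. It depends on the invariance of $\dim\ker\partial$ under contraction of a chain, which is derived from three applications of the Snake Lemma. The later works [6, 7, 9] take these results over from [5], and we know of no other proof in this generality.

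Our proof uses neither contractions nor exact sequences. We regard the domain of $\partial_E$ as a space of functions on the vertices, so that the map of a subheap is simply a restriction and $f$ is always orthogonal to $\partial f$. Both assertions then follow from one statement: for a heap with property P2 in a regular class, the boundary of a nonzero $f$ involves at least two vertices.

Section 1 sets up this description of $\partial$. Green's theorem is Theorem 2.3.2, and its proof needs only Lemmas 1.2.2 and 2.2.2 and Proposition 2.3.1. The remaining results show what else the description gives. We recover the deletion lemma in §2.1, the converse of the theorem (from [6]) in §2.4, and the structure constant theorem [5, Theorem 3.2.3] in §3. In §4 we deduce Graham's property and give a counterexample with seven vertices to [5, Theorem 2.4.4].

We keep Green's idea of examining a vertex that is exposed by the removal of an extremal one. Vertices in the image of $\partial$, and edges whose boundary has two terms, were studied by Pohlmann [9]. For bipartite graphs he uses Green's theorem to exclude image vertices (see [9, Lemma 3.3.19]), whereas we exclude them first and deduce the theorem. Other borrowed ideas are credited where they occur.

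## 1. Heaps

We recall the terminology of [5] in §1.1 and rewrite the map $\partial$ in §1.2.

### 1.1 Basic definitions

Fix a set $P$ of *pieces* with a symmetric, reflexive relation $\mathcal C$. Two pieces are *adjacent* if they are distinct and related by $\mathcal C$. This defines the *concurrency graph*.

**Definition 1.1.1.** A *heap* is a finite poset $E$ with a labelling $\varepsilon:E\to P$ such that vertices with equal or adjacent labels are comparable, and these comparisons generate the order. Heaps are taken up to label-preserving isomorphism, and they form the class $H(P,\mathcal C)$. We write $x\sim y$, and call $x$ and $y$ *neighbours*, if their labels are adjacent. A heap is *trivial* if no two distinct vertices are comparable.

In particular, if one vertex covers another, their labels are equal or adjacent.

A word in $P$ determines a heap whose vertices are the positions in the word: of two positions with equal or adjacent letters, the earlier is the smaller. This identifies heaps with words modulo commutation of nonadjacent letters [11, Proposition 3.4], that is, with elements of the Cartier–Foata monoid [1]. Concatenation is denoted by $\circ$, and reversing the word gives the *opposite heap* $E^*$.

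**Definition 1.1.2.** The *subheap* on a subset $F\subseteq E$ is obtained by deleting the other letters from a word for $E$. Thus two vertices of $F$ with equal or adjacent labels are ordered as in $E$. We write $E(v)$ for the subheap on $E\setminus\{v\}$.

### 1.2 The map $\partial$

Fix a field $k$. We write elements of the vector space $kE$ as $f=\sum_{x\in E}f(x)\,x$.

**Definition 1.2.1.** An *edge* of $E$ is a pair $e=(x,z)$, with $x<z$, of consecutive vertices in the chain of all vertices with a given label. Put
$$N(e)=\{w: x<w<z,\ w\sim x\}.$$
The map $\partial=\partial_E$ from the span of the edges to $kE$ is given by $\partial e=\sum_{w\in N(e)}w$. We put $h(E)=\dim\ker\partial_E$. The heap is *acyclic* if $h(E)=0$, and *strongly acyclic* if also $h(E(v))=0$ for all $v\in E$.

From now on we identify the edge $(x,z)$ with the vector $x-z$. The edges are then a basis of
$$Z(E)=\Big\{f\in kE:\ \sum_{\varepsilon(x)=s}f(x)=0\ \text{ for all } s\in P\Big\},$$
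so $\partial_E$ is a map $Z(E)\to kE$. If $F$ is a subheap of $E$, then $Z(F)$ consists of the elements of $Z(E)$ supported on $F$.

**Lemma 1.2.2.** *Let $f\in Z(E)$.*

(i) *For every $w\in E$,*
$$(\partial f)(w)=\sum_{x<w,\ x\sim w}f(x)=-\sum_{x>w,\ x\sim w}f(x).$$

(ii) *If $f$ is supported on a subheap $F$, then $\partial_Ff$ is the restriction of $\partial_Ef$ to $F$.*

(iii) *We have $\sum_{w\in E}f(w)\,(\partial f)(w)=0$.*

*Proof.* When $f$ is an edge $e$, both sums in (i), taken with their signs, equal $1$ if $w\in N(e)$ and $0$ otherwise. Part (i) follows by linearity, and (ii) follows from (i).

By (i), the sum in (iii) is the sum of $f(x)f(w)$ over all unordered pairs of neighbours. A pair of adjacent labels $\{s,t\}$ contributes
$$\Big(\sum_{\varepsilon(x)=s}f(x)\Big)\Big(\sum_{\varepsilon(w)=t}f(w)\Big)=0. \qquad\square$$

By (i), passing to the opposite heap only changes the sign of $\partial$.

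## 2. Properties of the map $\partial$

The main theorem is proved in §2.3, after the combinatorial properties have been recalled in §2.2. It does not depend on §2.1, §2.4 or §2.5.

### 2.1 The deletion lemma

**Theorem 2.1.1** ([5, Theorem 2.1.1]). *For every heap $E$ and every $v\in E$, we have $|h(E)-h(E(v))|\le1$.*

*Proof.* Let $K=\{f\in\ker\partial_E:f(v)=0\}$. This is cut out of $\ker\partial_E$ by one linear equation. By Lemma 1.2.2(ii), it is also cut out of $\ker\partial_{E(v)}$ by the one equation $(\partial_Ef)(v)=0$. So both kernels have dimension $\dim K$ or $\dim K+1$. $\square$

### 2.2 Properties P1 and P2

**Definition 2.2.1.** Write $E(a)\prec E$ if $a$ is minimal in $E$ and its removal creates a new minimal vertex $b$ with $\varepsilon(b)\neq\varepsilon(a)$, or if the same holds with "maximal" in place of "minimal". We call $E$ *reducible* if there is such a vertex $a$.

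The heap has *property P1*, or is *dismantlable*, if a sequence of such removals leads to a trivial heap. It has *property P2* if it has no convex chain $x<z$ or $x<y<z$ with $\varepsilon(x)=\varepsilon(z)$. The class $H(P,\mathcal C)$ is *regular* if each of its heaps with property P2 has property P1.

In the "minimal" case of the definition of $\prec$, the only vertex that $b$ covers is $a$. The condition therefore says that
$$a\sim b,\quad\text{and $a$ is the only vertex less than $b$.}\tag{1}$$
The "maximal" case is (1) for the opposite heap.

**Lemma 2.2.2.**

(i) *A heap has property P2 if and only if $|N(e)|\ge2$ for all its edges $e$.*

(ii) *Property P2 is preserved by deleting a minimal or maximal vertex.*

*Proof.* Let $e=(x,z)$ be an edge. In any saturated chain from $x$ to $z$ with more than two terms, the second and penultimate terms lie in $N(e)$. So if $|N(e)|\le1$, the interval $[x,z]$ equals $\{x,z\}\cup N(e)$, and it is a forbidden convex chain. Conversely, a forbidden convex chain contains an edge with $|N(e)|\le1$. This proves (i).

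An extremal vertex lies in no set $N(e)$, and deleting it creates no new edge. This gives (ii). $\square$

By (ii) and induction, a class is regular if and only if each of its nontrivial heaps with property P2 is reducible.

### 2.3 Regular classes of heaps

**Proposition 2.3.1.** *Let $E$ be a heap with property P2 in a regular class, and let $0\ne f\in Z(E)$. Then $\partial f$ has at least two nonzero coefficients.*

*Proof.* Take a counterexample $(E,f)$ with $|E|$ as small as possible. By Lemma 1.2.2(ii),
$$f\text{ is not supported on any proper subheap with property P2.}\tag{2}$$

Since $Z(E)\ne0$, the heap $E$ is nontrivial, and hence reducible. Passing to the opposite heap if necessary, choose $a$ and $b$ as in (1). The heap $E(a)$ has property P2, so $f(a)\neq0$ by (2), and we scale $f$ so that $f(a)=1$. Lemma 1.2.2(i) gives $(\partial f)(b)=1$. As $f$ is a counterexample, $\partial f=b$, and Lemma 1.2.2(iii) now gives $f(b)=0$.

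The coefficients of $f$ on the label of $a$ sum to zero, so there is an edge $e=(a,z)$. By (1), $b\in N(e)$. The element $f-e$ lies in $Z(E(a))$, and
$$\partial_{E(a)}(f-e)=-\sum_{w\in N(e)\setminus\{b\}}w.$$
This is nonzero because $|N(e)|\ge2$. The proposition holds for the smaller heap $E(a)$, so
$$|N(e)\setminus\{b\}|\ge2.$$

By (1), $b$ is the first vertex with its label, so deleting it creates no new edge. Also by (1), $e$ is the only edge whose set $N(e)$ contains $b$. Hence $E(b)$ has property P2. Since $f(b)=0$, this contradicts (2). $\square$

**Theorem 2.3.2** ([5, Theorem 2.4.2]). *Let $E$ be a heap with property P2 in a regular class. Then:*

(i) *$E$ is strongly acyclic;*

(ii) *if $a\circ E$ (respectively, $E\circ a$) is not acyclic, where $a$ is a single vertex, then $E$ has a minimal (respectively, maximal) vertex with the same label as $a$.*

*Moreover, every strongly acyclic heap has property P2, so the two properties coincide in a regular class.*

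*Proof.* (i) If $f$ lies in $\ker\partial_E$ or in some $\ker\partial_{E(v)}$, then $\partial_Ef$ has at most one nonzero coefficient. So $f=0$ by Proposition 2.3.1.

(ii) By symmetry it suffices to treat $a\circ E$. Let $0\neq f\in\ker\partial_{a\circ E}$. Since $E$ is acyclic, we may assume $f(a)=1$. There is then an edge $e=(a,z)$, and
$$\partial_E(f-e)=-\sum_{w\in N(e)}w.$$
Proposition 2.3.1 for $E$ excludes $|N(e)|=1$. It also excludes $|N(e)|\ge2$, because $a\circ E$ would then have property P2 and be acyclic. So $N(e)$ is empty, which means that $z$ is minimal in $E$.

For the last assertion, an edge $e$ with $N(e)=\emptyset$ lies in $\ker\partial_E$, and an edge with $N(e)=\{y\}$ lies in $\ker\partial_{E(y)}$. $\square$

### 2.4 The converse

The next result is part of [6, Theorem 1.5.1]. We use Green's *double* of a heap and his argument that it has property P2 [6, Definition 2.1.4, Lemma 2.3.1]. A dimension count then replaces his analysis of dismantling sequences in the Temperley–Lieb algebra.

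**Theorem 2.4.1.** *If every heap of $H(P,\mathcal C)$ with property P2 is strongly acyclic, then $H(P,\mathcal C)$ is regular.*

*Proof.* Suppose that $E$ has property P2 but is neither trivial nor reducible. Let $I$ and $J$ be its sets of minimal and maximal vertices. By symmetry assume $|I|\le|J|$, and choose $i\in I\setminus J$. Write $E=I\circ W$ and form the double
$$D=W^*\circ I\circ W.$$
Let $x^*$ be the mirror image of $x\in E$, so that $x^*=x$ for $x\in I$.

We check that $D$ has property P2. An edge of $D$ that lies in neither $I\circ W$ nor $W^*\circ I$ has the form $e=(x^*,x)$, where $x\in W$ is the first vertex of $E$ with its label. The set $N(e)$ consists of the neighbours $y<x$ in $E$ and their mirror images. It is nonempty because $x$ is not minimal. If it had one element $y$, then $y\in I$ would be the only vertex of $E$ less than $x$, and $E$ would be reducible.

For $g\in kW$, let $f=\sum_{x\in W}g(x)(x-x^*)\in Z(D)$. Lemma 1.2.2(i) gives
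$$(\partial_Df)(w^*)=(\partial_Df)(w)=-\sum_{x>w,\ x\sim w}g(x)\qquad(w\in E).$$
This vanishes for $w\in J$. Requiring it to vanish for all $w\notin J\cup\{i\}$ imposes $|E|-|J|-1$ linear conditions on $|E|-|I|$ unknowns, so there is a solution $g\ne0$. Then $f$ is a nonzero element of $\ker\partial_{D(i)}$, so $D$ is not strongly acyclic, a contradiction. $\square$

### 2.5 Contractions

**Definition 2.5.1.** An edge $e=(x,z)$ is *short* if $|N(e)|\le1$. The *contraction* $E/e$ along a short edge is the subheap obtained by deleting $N(e)$ and $z$.

Deleting $N(e)$ and $x$ gives the same heap. Indeed, once $N(e)$ is removed from a word for $E$, all letters between $x$ and $z$ commute with $\varepsilon(x)$.

**Lemma 2.5.2** ([5, Lemmas 2.3.4 and 2.3.5]). *If $e$ is short, then $h(E)=h(E/e)+1-|N(e)|$.*

*Proof.* Write $e=(x,z)$, $N=N(e)$ and $F=E/e$. By Lemma 1.2.2(i), every $f\in Z(E)$ satisfies
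$$(\partial_Ef)(z)-(\partial_Ef)(x)=\sum_{w\in N}f(w).\tag{3}$$
If $\partial_Ef=0$, then $f$ vanishes on $N$ by (3). So $\pi f=f+f(z)e$ is supported on $F$, and its boundary in $E$ is supported on $N$. This defines a linear map $\pi:\ker\partial_E\to\ker\partial_F$.

Let $g\in\ker\partial_F$. Then (3) gives $(\partial_Eg)(z)=(\partial_Eg)(x)=0$, so $\partial_Eg$ is supported on $N$. The preimages of $g$ under $\pi$ are the elements $g+\lambda e$ with
$$\partial_Eg+\lambda\sum_{w\in N}w=0.$$
Every $\lambda\in k$ is a solution if $N$ is empty, and exactly one is if $|N|=1$. So $\pi$ is onto, with kernel of dimension $1-|N|$. $\square$

## 3. Quotients of heap monoid algebras

We now relate $h$ to the generalized Temperley–Lieb algebra. The basis in Theorem 3.2.1 goes back to Fan [2] and Graham [4], and we include a proof. The powers of $\delta$ are controlled by $h$, much as in [7, Lemma 2.9], so only the heaps need to be followed through a sequence of contractions.

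### 3.1 Normal forms

Let $\mathcal A=\mathbb Z[q,q^{-1}]$ and $\delta=q+q^{-1}$.

**Definition 3.1.1.** The algebra $TL(P,\mathcal C)$ is the quotient of the monoid algebra $\mathcal AH(P,\mathcal C)$ by the relations $ss=\delta s$ for $s\in P$, and $sts=s$ for adjacent $s,t\in P$.

If $e$ is a short edge of $D$, its endpoints can be commuted towards each other in a word for $D$ until they form a factor $ss$ or $sts$. Hence
$$D=\delta^{1-|N(e)|}\,D/e\quad\text{in }TL(P,\mathcal C).\tag{4}$$
Conversely, a defining relation multiplied on each side by a word is an instance of (4). So the relations (4) span the defining ideal.

**Lemma 3.1.2.** *All maximal sequences of contractions starting at a heap $D$ end at the same heap $\overline D$, and $\overline D$ has property P2.*

*Proof.* A heap has no short edge exactly when it has property P2. By induction on $|D|$, as in Newman's lemma [8], it suffices to show that for distinct short edges $e=(x,z)$ and $e'=(x',z')$, the heaps $D/e$ and $D/e'$ are equal or have a common contraction.

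Suppose that $N(e)$ contains an endpoint of $e'$, or vice versa. As both edges are short, they interlace, say $x<x'<z<z'$, with $N(e)=\{x'\}$ and $N(e')=\{z\}$. Both contractions are then obtained by deleting $x'$ and $z$.

Otherwise, choose an endpoint $u$ of $e$ that is not on $e'$, and an endpoint $u'$ of $e'$ that is not on $e$. After deleting $N(e)\cup\{u\}$, the edge $e'$ is still a short edge, and symmetrically for $e$. Contracting in either order gives the subheap obtained by deleting $N(e)\cup N(e')\cup\{u,u'\}$. $\square$

### 3.2 Structure constants

**Theorem 3.2.1** ([5, Proposition 3.2.2, Theorem 3.2.3]).

(i) *The heaps with property P2 form an $\mathcal A$-basis of $TL(P,\mathcal C)$.*

(ii) *For each heap $D$ there are a unique heap $G$ with property P2 and a unique $m\ge0$ such that $D=\delta^mG$ in $TL(P,\mathcal C)$. They satisfy $h(D)=m+h(G)$.*

(iii) *If the class is regular, then $m=h(D)$. In particular, the product of two basis elements $E$ and $F$ is $\delta^{h(E\circ F)}$ times a basis element.*

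*Proof.* Put $m(D)=h(D)-h(\overline D)$. By Lemma 2.5.2, this is the number of edges with empty $N(e)$ used in any sequence of contractions from $D$ to $\overline D$. So (4) gives $D=\delta^{m(D)}\overline D$, and the heaps with property P2 span the algebra.

Consider the $\mathcal A$-linear map $D\mapsto\delta^{m(D)}\overline D$ from $\mathcal AH(P,\mathcal C)$ to the free module on the heaps with property P2. By Lemmas 2.5.2 and 3.1.2, it takes the same value on both sides of (4), so it factors through $TL(P,\mathcal C)$. It fixes each heap with property P2, so these heaps are linearly independent in the quotient. This proves (i) and (ii).

In a regular class $h(G)=0$ by Theorem 2.3.2, which gives (iii). $\square$

## 4. Applications and questions

We finish with the application that motivated [5], and with the relation between acyclicity and property P1.

### 4.1 Deleting a generator

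A word is a reduced expression for a fully commutative element of the simply laced Coxeter group of the concurrency graph exactly when its heap has property P2 [10]. The following is therefore [5, Proposition 3.4.2], which is due to Graham [4] in types $ADE$.

**Corollary 4.1.1.** *In a regular class, suppose that a word equals $\delta^m$ times a basis element of $TL(P,\mathcal C)$, and that deleting one letter gives $\delta^{m'}$ times a basis element. Then $|m-m'|\le1$. If the heap of the original word has property P2, then $m'=0$.*

*Proof.* By Theorem 3.2.1(iii), $m=h(E)$ and $m'=h(E(v))$, where $E$ is the heap of the word and $v$ is the deleted letter. Apply Theorems 2.1.1 and 2.3.2(i). $\square$

### 4.2 Acyclic heaps and property P1

It is stated in [5, Theorem 2.4.4], and again in [6, Theorem 1.3.3(c)(ii)], that every acyclic heap in a regular class is dismantlable. This is false.

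**Example 4.2.1.** Let the concurrency graph be the path with consecutive vertices $1,2,3,4,5$. Paths give regular classes, by Fan's result [3, Lemma 4.3.1] as restated in [5, Theorem 3.4.1]. Let $E$ be the heap of the word
$$3\,5\,4\,3\,2\,1\,3,$$
with vertices $x_1,\dots,x_7$ in this order. Its covering relations are
$$x_1,x_2<x_3<x_4<x_5<x_6,x_7.$$
Its only edges are $(x_1,x_4)$ and $(x_4,x_7)$, with boundaries $x_3$ and $x_5$, so $E$ is acyclic over every field. However, no vertex has exactly one vertex less than it, or exactly one vertex greater than it. So $E$ is nontrivial and not reducible, and hence not dismantlable.

The contraction of $E$ along $(x_1,x_4)$ is the heap of $3\,5\,2\,1\,3$, which is dismantlable. Thus the step that fails in [5] is the claim that property P1 lifts along such a contraction. Theorems 2.4.2 and 3.2.3 of [5] do not depend on that claim. The statement becomes true if these contractions are allowed as additional moves.

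**Proposition 4.2.2.** *A heap in a regular class is acyclic if and only if it can be brought to a trivial heap by removals $E(a)\prec E$ and contractions along edges with $|N(e)|=1$.*

*Proof.* Both kinds of move preserve $h$. For contractions this is Lemma 2.5.2. For a removal, suppose by symmetry that (1) holds. Every $f\in\ker\partial_E$ has $f(a)=(\partial f)(b)=0$. Also $(\partial_Ef)(a)=0$ for all $f\in Z(E)$, since $a$ is minimal. Thus $\ker\partial_E=\ker\partial_{E(a)}$. As trivial heaps are acyclic, the condition is sufficient.

Conversely, an acyclic heap has no edge with empty $N(e)$. We may therefore contract edges with $|N(e)|=1$, preserving acyclicity, until property P2 holds. The resulting heap is dismantlable by regularity. $\square$

### 4.3 A concluding question

If the concurrency graph is complete, an acyclic heap is a chain in which consecutive vertices have distinct labels, and so it is dismantlable. By Example 4.2.1, the implication fails whenever the graph contains an induced path on five vertices.

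**Question 4.3.1.** For which regular classes is every acyclic heap dismantlable?

## References

Statement numbers in [5], [6], [7] and [9] refer to the arXiv versions.

[1] P. Cartier and D. Foata, *Problèmes combinatoires de commutation et réarrangements*, Lecture Notes in Mathematics 85, Springer, 1969.

[2] C.K. Fan, *A Hecke algebra quotient and properties of commutative elements of a Weyl group*, Ph.D. thesis, M.I.T., 1995.

[3] C.K. Fan, *Structure of a Hecke algebra quotient*, J. Amer. Math. Soc. 10 (1997), 139–167.

[4] J.J. Graham, *Modular representations of Hecke algebras and related algebras*, Ph.D. thesis, University of Sydney, 1995.

[5] R.M. Green, *Acyclic heaps of pieces, I*, J. Algebraic Combin. 19 (2004), 173–196; arXiv:math/0304483.

[6] R.M. Green, *Acyclic heaps of pieces, II*, Glasgow Math. J. 46 (2004), 459–476; arXiv:math/0404061.

[7] R.M. Green, *Star reducible Coxeter groups*, Glasgow Math. J. 48 (2006), 583–609; arXiv:math/0509363.

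[8] M.H.A. Newman, *On theories with a combinatorial definition of "equivalence"*, Ann. of Math. 43 (1942), 223–243.

[9] B.G. Pohlmann, *Structural properties of acyclic heaps of pieces with Kazhdan–Lusztig theory*, Ph.D. thesis, University of Colorado at Boulder, 2008; arXiv:0810.0842.

[10] J.R. Stembridge, *On the fully commutative elements of Coxeter groups*, J. Algebraic Combin. 5 (1996), 353–385.

[11] G.X. Viennot, *Heaps of pieces, I: basic definitions and combinatorial lemmas*, in Combinatoire Énumérative (G. Labelle and P. Leroux, eds.), Springer, 1986, 321–350.
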